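\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}

\begin{document}

\title[The subdifferential of the anisotropic $p$-energy]{A short proof of the characterization of the subdifferential for the anisotropic $p$-capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabezas-Rivas, Moll and Solera that describes the subdifferential of $\int F^p(\nabla u)$ under a Dirichlet condition, for $1<p<\infty$ and an arbitrary, possibly crystalline, norm $F$. The triangle inequality shows that an explicit functional on a subspace of $L^1$ has norm at most one, and any extension with the same bound is the required vector field. No regularization, dual problem or subdifferential calculus is involved, and bounded and exterior domains are treated at once.
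\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{The anisotropic $p$-capacity}

Given a norm $F$ in $\R^N$, $N\ge2$, the anisotropic $p$-capacity of a compact set $K$ is
\[
{\rm Cap}^F_p(K)=\inf\left\{\int_{\R^N}F^p(\nabla u)\,:\,u\in C_c^\infty(\R^N),\ u\ge1\text{ in }K\right\}.
\]
When $F$ is smooth and uniformly elliptic, the corresponding equilibrium potential is studied through the equation ${\rm div}(F^{p-1}(\nabla u)\nabla F(\nabla u))=0$ (see e.g.\ \cite{XY}). For crystalline norms, such as $\ell_1$ or $\ell_\infty$, the expression $\nabla F(\nabla u)$ may be undefined on a set of positive measure. It has to be replaced by a vector field $z$ with
\begin{equation}\label{calib}
F^\circ(z)\le1\qquad\text{and}\qquad z\cdot\nabla u=F(\nabla u)\qquad\text{a.e.},
\end{equation}
where $F^\circ$ is the dual norm. These conditions do not determine $z$, and the difficulty is to choose it so that the equation holds. The aim of this paper is to make that choice as directly as possible.

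\subsection{Characterization of the subdifferential}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, and write $W^{1,p}_\varphi(\Omega)$ for the set of functions in $W^{1,p}(\Omega)$ with trace $\varphi$. Define $\mathcal F_{\Omega,\varphi}:L^p(\Omega)\to[0,+\infty]$ by
\[
\mathcal F_{\Omega,\varphi}(u):=\begin{cases}\displaystyle\int_\Omega F^p(\nabla u)&\text{if }u\in W^{1,p}_\varphi(\Omega),\\[2mm]+\infty&\text{otherwise.}\end{cases}
\]
The following result is due to Cabezas-Rivas, Moll and Solera \cite[Theorem 1.1]{CMS}. For $v=0$ it characterizes the minimizers of $\mathcal F_{\Omega,\varphi}$.

\begin{theorem}[Subdifferential in a bounded domain]\label{main}
Let $1<p<\infty$, let $F$ be any norm, $\Omega$ a bounded Lipschitz domain and $\varphi\in W^{1-\frac1p,p}(\partial\Omega)$. For $u\in W^{1,p}_\varphi(\Omega)$ and $v\in L^{p'}(\Omega)$, these two assertions are equivalent:
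\begin{itemize}
\item[(a)] $v\in\partial\mathcal F_{\Omega,\varphi}(u)$.
\item[(b)] Some $z\in L^\infty(\Omega;\R^N)$ satisfies \eqref{calib} and
\[
\int_\Omega vw=\int_\Omega pF^{p-1}(\nabla u)\,z\cdot\nabla w\qquad\text{for all }w\in W^{1,p}_0(\Omega).
\]
\end{itemize}
\end{theorem}

We know of three earlier approaches to statements of this kind. The proof in \cite{CMS} shows that the operator defined by (b) is maximal monotone. It solves a doubly regularized equation, derives two a priori estimates and passes twice to the limit by the Minty--Browder technique.

A much shorter route is convex duality \cite{ET}. It is carried out for convex integrands of $p$-growth and zero boundary data in \cite[Lemma 2.2]{BFL}; see also \cite{GM} for metric measure spaces and \cite[Section 3.3]{GLNS} for a related result with $p=2$. To reach Theorem \ref{main} in this way, one needs three results on top of the Hahn--Banach theorem and the duality of Lebesgue spaces:
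\begin{itemize}
\item[(i)] the Fenchel--Rockafellar theorem, or the rule for subdifferentiating a composition with a linear operator;
\item[(ii)] the pointwise description of the conjugate or the subdifferential of a convex integral functional \cite{Ro};
\item[(iii)] the chain rule $\partial F^p=pF^{p-1}\partial F$ and the description of $\partial F$.
\end{itemize}

The approach closest to ours is that of Cellina and Mazzola \cite{CM} and Bonfanti and Cellina \cite{BC}, from whom we borrow the idea of deriving a nonsmooth Euler--Lagrange equation directly from a Hahn--Banach extension and an integral representation. There the representing field has to be a selection of a family of convex sets that varies from point to point. In our case these sets are $\partial F^p(\nabla u(x))$, so counterparts of (ii) and (iii) are still needed.

The proof given here dispenses with (i), (ii) and (iii). Set $a:=pF^{p-1}(\nabla u)$. For a field with values in the \emph{fixed} ball $\{F^\circ\le1\}$, the pointwise identity in \eqref{calib} amounts to the single linear equation $\int z\cdot a\nabla u=\int aF(\nabla u)$. This has the same form as the equations $\int z\cdot a\nabla w=\int vw$ in (b). Hence (b) just asks for a functional of norm at most one on $L^1$ with prescribed values on a subspace, and such a functional exists as soon as
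\begin{equation}\label{key}
s\int aF(\nabla u)+\int vw\ \le\ \int aF(s\nabla u+\nabla w)
\end{equation}
for all $s\in\R$ and all test functions $w$. We obtain \eqref{key} from the triangle inequality and the derivative of the scalar function $\tau^p$.

This solvability criterion is that of the classical moment problem of F.~Riesz, Helly and Hahn, and adjoining one vector to a subspace before extending a functional is a standard device in best approximation (see \cite[Chapter I]{Si}). Our contribution is the reduction of Theorem \ref{main} to \eqref{key}. It exploits the homogeneity of $F$, whereas \cite{BC,BFL} deal with general convex integrands. Since it uses no compactness, it also proves the exterior version \cite[Theorem 4.1]{CMS} without any change (see Theorem \ref{ext}).

\subsection{Bounds and regularity of minimizers}

As an application, which plays no role in the proof of Theorem \ref{main}, we recover for $1<p<N$ the properties of capacitary functions in \cite[Theorems 1.3 and 1.5]{CMS} without approximating the norm or the domain. Write $\mathcal W_R:=\{F^\circ<R\}$ for the Wulff shape, with $\mathcal W_\infty=\R^N$, and set
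\[
\gamma:=\tfrac{N-p}{p-1},\qquad p^*:=\tfrac{Np}{N-p},\qquad \dot W^{1,p}:=\{u\in L^{p^*}(\R^N):\nabla u\in L^p(\R^N;\R^N)\}.
\]

\begin{theorem}\label{cap}
Let $1<p<N$, $R\in(0,\infty]$, and let $\Omega$ be a bounded Lipschitz domain with $\overline\Omega\subset\mathcal W_R$. Among the functions of $\dot W^{1,p}$ equal to $1$ in $\Omega$ and to $0$ outside $\mathcal W_R$, the energy $\mathcal E(u):=\int_{\R^N}F^p(\nabla u)$ has exactly one minimizer $u$. Moreover:
\begin{itemize}
\item[(a)] ${\rm div}(F^{p-1}(\nabla u)z)=0$ weakly in $\Omega_R:=\mathcal W_R\setminus\overline\Omega$, for some $z$ as in \eqref{calib}.
\item[(b)] If $R=\infty$ and $\mathcal W_{r_1}\subset\Omega\subset\mathcal W_{r_2}$, then $(r_1/F^\circ)^\gamma\le u\le(r_2/F^\circ)^\gamma$ a.e.\ outside $\Omega$.
\item[(c)] If, for some $r>0$, each point of $\partial\Omega$ lies on the boundary of a translate $y+\mathcal W_r\subset\overline\Omega$, then $u$ is Lipschitz continuous.
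\end{itemize}
\end{theorem}

In \cite{CMS} uniqueness is obtained for strictly convex norms. That strict convexity can be dropped in such problems is known from Cheeger's work on metric measure spaces \cite[Section 7]{Ch}; here it is read off from the field $z$. Part (c) uses the classical translation argument of Haar--Rad\'o type (cf.\ \cite{MT}).

\subsection{Structure of the paper}

Section \ref{back} fixes the notation and states the two textbook theorems that we use. The whole proof of Theorem \ref{main} is in section \ref{bdd}, and section \ref{unbdd} records the exterior case. The application occupies the last two sections: a comparison principle and barriers in section \ref{comp}, and the proof of Theorem \ref{cap} in section \ref{last}.

\section{Notation and background material}\label{back}

\subsection{Anisotropies and subdifferentials}

We denote the Euclidean norm by $\|\cdot\|$; it is equivalent to $F$. The dual norm is $F^\circ(\zeta):=\sup\{\zeta\cdot\xi:F(\xi)\le1\}$, so that
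\begin{equation}\label{dual}
F^\circ(\zeta)\le1\quad\Longleftrightarrow\quad\zeta\cdot\xi\le F(\xi)\ \text{ for all }\xi\in\R^N.
\end{equation}
If $\mathcal F:L^q\to[0,+\infty]$ is finite at $u$ and $v\in L^{q'}$, then $v\in\partial\mathcal F(u)$ means that $\int vw\le\mathcal F(u+w)-\mathcal F(u)$ for all $w\in L^q$.

\subsection{Linear functionals}

The next two statements are \cite[Theorem 1.1]{Br}, for a norm, and \cite[Theorem 4.14]{Br}, applied to each component.

\begin{theorem}[Hahn--Banach]\label{HB}
Let $P$ be a norm on a real vector space. A linear functional $\ell$ with $\ell\le P$ on a linear subspace has a linear extension with $\ell\le P$ on the whole space.
\end{theorem}

\begin{theorem}[Dual of $L^1$]\label{L1}
Let $D\subset\R^N$ be open. Every bounded linear functional on $L^1(D;\R^N)$ has the form $g\mapsto\int_Dz\cdot g$ with $z\in L^\infty(D;\R^N)$.
\end{theorem}

\section{Characterization of the subdifferential on bounded domains}\label{bdd}

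Put $D:=\Omega$ and $X:=W^{1,p}_0(\Omega)$; unmarked integrals in this section are over $D$. Since $X$ is the kernel of the trace, $\mathcal F_{\Omega,\varphi}$ is finite exactly on $u+X$. Thus (a) reads
\begin{equation}\label{var}
\int vw\le\int\big(F^p(\nabla u+\nabla w)-F^p(\nabla u)\big)\qquad\text{for all }w\in X.
\end{equation}
From now on we only use the following facts:
\begin{itemize}
\item[{\bf(H)}] $D$ is open, $\nabla u\in L^p(D;\R^N)$, and $X$ is a linear space of functions $w$ with $\nabla w\in L^p(D;\R^N)$ and $vw\in L^1(D)$.
\end{itemize}
In particular, $a:=pF^{p-1}(\nabla u)$ belongs to $L^{p'}(D)$.

\subsection{The key inequality}

\begin{lemma}\label{keylem}
If \eqref{var} holds, then \eqref{key} holds for all $s\in\R$ and $w\in X$.
\end{lemma}

\begin{proof}
Let $h:=F(s\nabla u+\nabla w)-sF(\nabla u)\in L^p(D)$, and take $0<t\le1$ with $ts\le1$. By the triangle inequality,
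\[
0\le F(\nabla u+t\nabla w)=F\big((1-ts)\nabla u+t(s\nabla u+\nabla w)\big)\le F(\nabla u)+th.
\]
Hence \eqref{var}, applied to $tw$, gives
\[
\int vw\le\int\frac{(F(\nabla u)+th)^p-F^p(\nabla u)}{t}.
\]
The last integrand tends to $ah$ as $t\searrow0$, and by the mean value theorem its modulus is at most $p(F(\nabla u)+|h|)^p\in L^1(D)$. Dominated convergence yields $\int vw\le\int ah$, which is \eqref{key}.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{main}]
(a) $\Rightarrow$ (b). By H\"older's inequality, the fields $g=a(s\nabla u+\nabla w)$, with $(s,w)\in\R\times X$, form a linear subspace of $L^1(D;\R^N)$. On it we set
\[
\ell(g):=s\int aF(\nabla u)+\int vw.
\]
By Lemma \ref{keylem}, the right-hand side is at most $\int F(g)$. Applying this to $\pm(s,w)$, we see that it vanishes when $g=0$, so $\ell$ is well defined and linear. As $\int F(g)$ is an equivalent norm on $L^1$, Theorems \ref{HB} and \ref{L1} provide $z\in L^\infty(D;\R^N)$ such that $\int z\cdot g=\ell(g)$ on the subspace and $\int z\cdot g\le\int F(g)$ on all of $L^1(D;\R^N)$. We now make three choices of $g$.
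\begin{itemize}
\item The choice $g=a\nabla w$ gives $\int az\cdot\nabla w=\int vw$, the equation in (b).
\item The choice $g=\xi\chi_E$, with $\xi\in\mathbb Q^N$ and $E\subset D$ any set of finite measure, gives $z\cdot\xi\le F(\xi)$ a.e. Since $\mathbb Q^N$ is countable and dense, $F^\circ(z)\le1$ a.e.\ by \eqref{dual}.
\item The choice $g=a\nabla u$ gives $\int a\,(F(\nabla u)-z\cdot\nabla u)=0$. The integrand is nonnegative by \eqref{dual}, so $z\cdot\nabla u=F(\nabla u)$ a.e.\ in $\{a>0\}$. The same holds in $\{a=0\}$, where $\nabla u=0$.
\end{itemize}

(b) $\Rightarrow$ (a). For $w\in X$, the convexity of $\tau^p$, followed by \eqref{calib} and \eqref{dual}, gives a.e.
\begin{equation}\label{chain}
F^p(\nabla u+\nabla w)-F^p(\nabla u)\ge a\big(F(\nabla u+\nabla w)-F(\nabla u)\big)\ge az\cdot\nabla w.
\end{equation}
Integrating, we obtain \eqref{var}.
\end{proof}

\section{Characterization of the subdifferential in exterior domains}\label{unbdd}

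In the rest of the paper $1<p<N$. For an open set $D\subset\R^N$, let
\[
X(D):=\{w\in\dot W^{1,p}:w=0\text{ a.e.\ outside }D\}.
\]
Recall that $\nabla w=0$ a.e.\ in $\{w=0\}$. Given $\Phi\in W^{1,p}(\Omega)$, let $\mathcal F_{\R^N\setminus\overline\Omega,\Phi}$ be the functional on $L^{p^*}(\R^N)$ that equals $\mathcal E$ on $\dot W^{1,p}_\Phi:=\{u\in\dot W^{1,p}:u=\Phi\text{ in }\Omega\}$ and $+\infty$ elsewhere.

\begin{theorem}[Subdifferential in an exterior domain]\label{ext}
Let $\Omega$ be a bounded open set with Lipschitz boundary, $D=\R^N\setminus\overline\Omega$, $u\in\dot W^{1,p}_\Phi$ and $v\in L^{(p^*)'}(\R^N)$. Then $v\in\partial\mathcal F_{D,\Phi}(u)$ if, and only if, some $z\in L^\infty(D;\R^N)$ satisfies \eqref{calib} and
\[
\int_Dvw=\int_DpF^{p-1}(\nabla u)\,z\cdot\nabla w\qquad\text{for all }w\in X(D).
\]
\end{theorem}

\begin{proof}
As $\partial\Omega$ is a null set, the functional is finite exactly on $u+X(D)$. For $w\in X(D)$, both $w$ and $\nabla w$ vanish a.e.\ outside $D$. Hence $v\in\partial\mathcal F_{D,\Phi}(u)$ is the same as \eqref{var} with $X=X(D)$. Since (H) holds, section \ref{bdd} applies.
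\end{proof}

\section{A comparison principle for arbitrary norms and explicit barriers}\label{comp}

We call $u\in\dot W^{1,p}$ \emph{minimal in $D$} if $\mathcal E(u)\le\mathcal E(u+w)$ for all $w\in X(D)$; this property passes to open subsets of $D$. By section \ref{bdd}, applied on $\R^N$ with $X=X(D)$ and $v=0$, it is equivalent to the existence of a field $z$ satisfying \eqref{calib} in $\R^N$ and
\begin{equation}\label{EL}
\int_{\R^N}az\cdot\nabla w=0\qquad\text{for all }w\in X(D).
\end{equation}

\subsection{Comparison of minimizers}

\begin{lemma}\label{comparison}
Let $u_1,u_2$ be minimal in $D$ and let $k\ge0$. If $u_1\le u_2+k$ a.e.\ outside $D$, then $u_1\le u_2+k$ a.e.\ in $\R^N$.
\end{lemma}

\begin{proof}
Let $w:=-(u_1-u_2-k)^+\in X(D)$. Passing from $(u_1,u_2)$ to $(u_1+w,u_2-w)$ interchanges the two gradients in $\{w\ne0\}$ and leaves them unchanged elsewhere. So the sum of the energies is preserved, and minimality forces $\mathcal E(u_1+w)=\mathcal E(u_1)$.

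Write $u=u_1$ and take $z$ as in \eqref{EL}. Both ends of \eqref{chain} have integral zero, so equality holds a.e.\ throughout \eqref{chain}. As $\tau^p$ is strictly convex, it follows that
\begin{equation}\label{equal}
F(\nabla u+\nabla w)=F(\nabla u)\qquad\text{and}\qquad az\cdot\nabla w=0\qquad\text{a.e.}
\end{equation}
Testing \eqref{EL} with $\arctan(u)\arctan(w)\in X(D)$, and using \eqref{equal} and \eqref{calib}, we get
\[
\int_{\R^N}\frac{F^p(\nabla u)}{1+u^2}\,\arctan(w)=0.
\]
Since $w\le0$, this gives $\nabla u=0$ a.e.\ in $\{w\ne0\}$, and then $\nabla w=0$ there by \eqref{equal}. Thus $\nabla w=0$ a.e.\ in $\R^N$, and $w\in L^{p^*}(\R^N)$ implies $w=0$.
\end{proof}

\subsection{Barriers in annular domains}

We use the same barriers as \cite{CMS}. For $0<r<S\le\infty$, with $\infty^{-\gamma}=0$, let
\[
V_{r,S}:=\frac{(F^\circ)^{-\gamma}-S^{-\gamma}}{r^{-\gamma}-S^{-\gamma}}\qquad\text{in }A_{r,S}:=\mathcal W_S\setminus\overline{\mathcal W_r},
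\]
extended by $1$ in $\overline{\mathcal W_r}$ and by $0$ outside $\mathcal W_S$. This function is Lipschitz, and it lies in $\dot W^{1,p}$ because $\gamma p^*>N$ and $(\gamma+1)p>N$.

\begin{lemma}\label{barrier}
For every norm $F$, the function $V_{r,S}$ is minimal in $A_{r,S}$.
\end{lemma}

\begin{proof}
At almost every $x$ the norm $F^\circ$ is differentiable, and then $\nabla F^\circ(x)\cdot y\le F^\circ(y)$ for all $y$, with equality at $y=x$. As $F^{\circ\circ}=F$, we get $F(\nabla F^\circ)=1$ and $x\cdot\nabla F^\circ=F^\circ$ a.e. Hence $z:=-x/F^\circ(x)$ satisfies \eqref{calib} for $u=V_{r,S}$.

Since $(\gamma+1)(p-1)=N-1$, in $A_{r,S}$ the field $az$ is a constant multiple of $x/F^\circ(x)^N$. The latter is locally Lipschitz and divergence free in $\R^N\setminus\{0\}$, which proves \eqref{EL} for compactly supported $w\in X(A_{r,S})$. These functions are dense in $X(A_{r,S})$. Indeed, if $\eta\in C_c^\infty(\R^N)$ equals $1$ in the unit ball and $\eta_j:=\eta(\cdot/j)$, then
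\[
\|w\nabla\eta_j\|_{L^p}\le\|\nabla\eta\|_{L^N}\|w\|_{L^{p^*}(\{\|x\|\ge j\})}\to0,
\]
so $\nabla(\eta_jw)\to\nabla w$ in $L^p$. As $az\in L^{p'}$, \eqref{EL} follows.
\end{proof}

\section{Two-sided bounds and Lipschitz regularity of minimizers}\label{last}

\begin{proof}[Proof of Theorem \ref{cap}]
The admissible functions form a nonempty closed convex subset of the reflexive space $\dot W^{1,p}$, on which $\mathcal E^{1/p}$ is an equivalent norm by Sobolev's inequality. So a minimizer $u$ exists. It is minimal in $\Omega_R$, and \eqref{EL} gives (a). Lemma \ref{comparison} gives uniqueness and, by comparison with the zero function for $k=0$ and $k=1$, the bounds $0\le u\le1$.

Next we apply Lemmas \ref{comparison} and \ref{barrier} in $\Omega_R\cap(y+A_{r,S})$ and in $A_{\rho,R}$, respectively, to obtain a.e.
\begin{align}
V_{r,S}(\cdot-y)&\le u&&\text{if }y+\mathcal W_r\subset\overline\Omega\text{ and }y+\mathcal W_S\subset\mathcal W_R,\label{low}\\
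u&\le V_{\rho,R}&&\text{if }\Omega\subset\mathcal W_\rho\text{ and }\rho<R.\label{up}
\end{align}
In both cases, at almost every point outside the comparison set, the left-hand side is $0$ or the right-hand side is $1$. The choice $y=0$, $S=R=\infty$, $r=r_1$, $\rho=r_2$ proves (b).

For (c), fix $\rho<R$ with $\overline\Omega\subset\mathcal W_\rho$, put $S:=r+R-\rho$, and let $L$ be a Lipschitz constant for both $V_{r,S}$ and $V_{\rho,R}$. If $y+\mathcal W_r\subset\overline\Omega$, then $F^\circ(y)+r\le\rho$, so \eqref{low} applies. The supremum of $V_{r,S}(\cdot-y)$ over all such $y$ is $L$-Lipschitz and equals $1$ on $\partial\Omega$. It is at most $u$ a.e., because it can be computed over a countable dense set of centres. Together with \eqref{up}, this yields for a.e.\ $x$
\begin{equation}\label{dist}
1-L\,{\rm dist}(x,\overline\Omega)\le u(x)\le L\,{\rm dist}(x,\R^N\setminus\mathcal W_R),
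\end{equation}
the upper bound being void if $R=\infty$.

Finally, let $e\in\R^N$. Both $u$ and $u(\cdot+e)$ are minimal in $\Omega_R\cap(\Omega_R-e)$. For a.e.\ $x$ outside this set we have
\[
u(x+e)\le u(x)+L\|e\|.
\]
This follows from $0\le u\le1$ if $x\in\overline\Omega$ or $x+e\notin\mathcal W_R$, and from \eqref{dist} if $x+e\in\overline\Omega$ or $x\notin\mathcal W_R$. By Lemma \ref{comparison}, the inequality holds a.e.\ in $\R^N$. As $e$ is arbitrary, $u$ has an $L$-Lipschitz representative.
\end{proof}

\end{document}
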